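\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Hub}{Hub}
\newcommand{\D}{\mathcal D}
\newcommand{\Ex}{\mathbb E}

\begin{document}
\title{An efficient approximation scheme for\\
multicommodity rent-or-buy in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multicommodity rent-or-buy in planar graphs has a randomized
$(1+\epsilon)$-approximation algorithm that runs in
$f(\epsilon)n^{O(1)}$ time. The best ratio previously known was~5, the
same as for general graphs.
\end{abstract}

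\section{Introduction}

An instance of \emph{multicommodity rent-or-buy} consists of an
undirected graph $G$ with edge-lengths and a set $\D$ of \emph{demands}.
Demand $i$ has two \emph{terminals} $s_i,t_i$ and a \emph{weight}
$w_i>0$. An edge can be bought for a price equal to its length, after
which every demand uses it for free. To use any other edge, a demand pays
its weight times the length. Thus we seek a set $F$ of edges minimizing
\[
\cost(F)=\len(F)+\sum_{i\in\D}w_i\,\dist_{G/F}(s_i,t_i).
\]
(The usual formulation has a buying factor $M$; dividing the weights by
$M$ gives ours.) When all weights are at least~1, this is the Steiner
forest problem.

Kumar, Gupta, and Roughgarden~\cite{KGR} found the first constant-factor
approximation. The ratio was reduced by Gupta et al.~\cite{GKPR}, by
Becchetti et al.~\cite{BKLP}, and finally to~5 by Fleischer, K\"onemann,
Leonardi, and Sch\"afer~\cite{FKLS}. Smaller constants are known when all
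demands share a terminal~\cite{EGRS}. In general graphs even Steiner tree
is APX-hard~\cite{BP}.

In planar graphs, Borradaile, Klein, and Mathieu~\cite{BKM} gave an
approximation scheme for Steiner tree. Bateni, Hajiaghayi, and
Marx~\cite{BHM} gave one for Steiner forest, and Eisenstat, Klein, and
Mathieu~\cite{EKM} made it efficient. A recent embedding of
Le~\cite{Le} yields approximation schemes for many problems that can be
solved in time singly exponential in the treewidth. Rent-or-buy is not
such a problem unless P${}={}$NP, since Steiner forest is NP-hard at
treewidth~3~\cite{Gassner}. To our knowledge, no ratio below~5 had been
published for multicommodity rent-or-buy in planar graphs. We prove the
following, where $n$ is the size of the input.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $\epsilon>0$ and a planar
instance of multicommodity rent-or-buy, runs in $f(\epsilon)n^{O(1)}$ time
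and, with probability at least $1/2$, returns a solution of cost at most
$1+\epsilon$ times optimal.
\end{theorem}

The lengths, the weights, and the number of demands are unrestricted. The
function $f$ grows very quickly, and we make no attempt to optimize it.

\section{Techniques}

\subsection{Routings}

We assume that $G$ is connected and that lengths are positive. We write
$d=\dist_G$, $d_F=\dist_{G/F}$, and $d_i=d(s_i,t_i)$. The optimum cost is
$\OPT(G,\D)$, or just $\OPT$. A \emph{constant} may depend on the accuracy
parameters, but $O(\cdot)$ hides only absolute factors. An algorithm is
\emph{efficient} if its running time is a constant times $n^{O(1)}$.

A \emph{routing} assigns to each demand a walk between its terminals. The
\emph{load} $\lambda(e)$ is the total weight of the walks using $e$,
counted with multiplicity. The cost of the routing is
$\sum_e\len(e)\min\{1,\lambda(e)\}$. A solution $F$ gives a routing of no
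greater cost: take shortest paths with the edges of $F$ free. A routing
gives a solution of no greater cost: buy the edges of load at least~1.
Hence $\OPT$ is also the minimum cost of a routing. We use the following
facts freely.
\begin{itemize}
\item The cost of a union of routings is at most the sum of their costs.
\item A routing within a subgraph $Y$ costs at most $\len(Y)$.
\item $\OPT$ is unchanged if we merge demands having the same terminals,
adding their weights, or if we truncate weights at~1.
\end{itemize}

\subsection{Framework}

The schemes for Steiner tree and Steiner forest follow the framework of
Klein~\cite{Klein08}. One finds a \emph{spanner}, a subgraph whose length
is a constant times $\OPT$ and which contains a near-optimal solution. One
then \emph{thins} it by buying a small fraction of its length, and applies
\emph{dynamic programming} to the rest.

Rent-or-buy poses three difficulties. The spanner must preserve costs that
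depend on loads. The dynamic program must keep track of which way each of
many demands is routed. Most seriously, when weights are small, every
subgraph that joins the terminal pairs can be far longer than $\OPT$. Most
terminals must then stay outside the spanner.

\subsection{The spanner step}

For a tree $T$ of $G$, define
\[
\Lambda(T,\D)=\len(T)+\sum_{i\in\D}w_i\bigl(d(s_i,T)+d(t_i,T)\bigr).
\]
Buying $T$ shows that $\OPT(G,\D)\le\Lambda(T,\D)$. We first reduce to
instances in which an additive error proportional to $\Lambda$ is
acceptable. The reduction combines the prize-collecting (PC) clustering
of~\cite{BHM} with random sampling of demands as in~\cite{GKPR}.

\begin{theorem}[Clustering]\label{thm:cluster}
There is a randomized polynomial-time algorithm that, given
$0<\epsilon\le1/2$ and an instance $(G,\D)$, finds a partition
$\D_0,\D_1,\dots,\D_\ell$ of $\D$ and trees $T_1,\dots,T_\ell$ such that
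\begin{enumerate}
\item $\Ex\bigl[\sum_{j\ge1}\Lambda(T_j,\D_j)\bigr]=O(\epsilon^{-7})\OPT$,
and
\item $\Ex\bigl[\sum_{i\in\D_0}w_id_i+\sum_{j\ge1}\OPT(G,\D_j)\bigr]
\le(1+O(\epsilon))\OPT$.
\end{enumerate}
\end{theorem}

Next we build a spanner for terminals that lie on a tree. We use the
bricks of~\cite{BKM}, for which we prove a structure lemma about routings.
It will be important that the spanner does not depend on the demands.

\begin{theorem}[Spanner]\label{thm:spanner}
For every $\delta>0$ there is a constant $c$ such that, given a planar
graph $G$ and a tree $T$ of $G$, one can efficiently find a connected
subgraph $H$ containing $V(T)$ with $\len(H)\le c\len(T)$ and
\[
\OPT(H,\D)\le\OPT(G,\D)+\delta\len(T)
\]
for every set $\D$ of demands whose terminals belong to $T$.
\end{theorem}

\subsection{The thinning and dynamic-programming steps}

We thin the spanner until its \emph{dual} has bounded \emph{treedepth}. A
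route is then specified by one binary decision per face, and we show that
each decision can be read from a table of constant size. For this we use a
technique of Eisenstat et al.~\cite{EKM}: one adds edges whose length is a
small fraction of the spanner's, after which a terminal need only be
located to within one of constantly many regions.

\begin{theorem}[Routing rules]\label{thm:rules}
For every $0<\delta\le1$ there is a constant $q$ with the following
property. Given a connected planar graph $H$, one can efficiently find a
set $S$ of edges and a description of a finite family $\Theta$ of
\emph{rules}. A rule $\theta$ assigns to each pair $x,y$ of vertices a set
$J_\theta(x,y)\subseteq E(H)-S$ such that $S\cup J_\theta(x,y)$ contains
an $x$-to-$y$ path. Moreover:
\begin{enumerate}
\item For each edge $e$, the set $\{(x,y):e\in J_\theta(x,y)\}$ takes at
most $q$ values as $\theta$ ranges over $\Theta$.
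\item Given $F\subseteq E(H)$, one can efficiently find
$F'\supseteq F\cup S$ and $\theta\in\Theta$ such that
$\len(F')\le\len(F)+2\delta\len(H)$ and, for all $x,y$,
\[
\len(J_\theta(x,y)-F')\le(1+\delta)\dist_{H/F'}(x,y).
\]
\item Given demands $\D$, one can efficiently find a solution in $H$ of
cost at most $\OPT(H,\D)+3\delta\len(H)$.
\end{enumerate}
\end{theorem}

Applying part~3 to the spanner, with sufficiently small parameters, gives
the following.

\begin{corollary}\label{cor:ontree}
For every $\delta>0$, given a planar instance and a tree $T$ containing
all its terminals, one can efficiently find a solution of cost at most
$\OPT+\delta\len(T)$.
\end{corollary}

\subsection{Terminals outside the spanner}

We give each terminal a constant number of places at which to enter the
spanner, and we decide what to buy by solving the problem for a random
sample of the demands. Part~1 of Theorem~\ref{thm:rules} lets us show that
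a solution that is good for the sample is also good for the whole
instance.

\begin{theorem}\label{thm:offtree}
For every $0<\delta\le1/2$, there is an efficient randomized algorithm
that, given a planar instance $(G,\D)$ and any tree $T$ of $G$, finds a
solution of expected cost at most $\OPT+O(\delta)\Lambda(T,\D)$.
\end{theorem}

To obtain Theorem~\ref{thm:main}, apply Theorem~\ref{thm:cluster}. Then
apply Theorem~\ref{thm:offtree} with $\delta=\epsilon^8$ to each
$(G,\D_j)$ and $T_j$, for $j\ge1$, and buy the union of the solutions. The
expected cost is at most $(1+O(\epsilon))\OPT$. The excess over $\OPT$ is
nonnegative, so Markov's inequality and a rescaling of $\epsilon$ finish
the proof.

\section{Proof of Theorem~\ref{thm:cluster}}

This section does not use planarity. We may assume that every $d_i$ is
positive.

\subsection{PC clustering}

\begin{lemma}[Bateni et al.~\cite{BHM}; see also~\cite{BHKM}]
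\label{lem:pc}
Given a graph with edge-lengths and vertex potentials $\phi(v)\ge0$, one
can find in polynomial time a spanning subgraph $Z$ with
$\len(Z)\le2\sum_v\phi(v)$ and the following property. For every subgraph
$L$, there is a set of \emph{exhausted} vertices, of total potential at
most $\len(L)$, such that any two unexhausted vertices connected in $L$
are connected in $Z$.
\end{lemma}

\begin{lemma}\label{lem:onecomp}
Given $F\subseteq E(G)$ and $0<\epsilon\le1$, one can find in polynomial
time a spanning subgraph $N\supseteq F$ with
$\len(N)\le3\len(F)/\epsilon$ such that, for all $s,t$, some component $C$
of $N$ has $d_{F\cap C}(s,t)\le(1+\epsilon)d_F(s,t)$.
\end{lemma}

\begin{proof}
Contract each component of $F$, and give it potential $1/\epsilon$ times
its length. Apply Lemma~\ref{lem:pc}, and let $N=F\cup Z$. Take $L$ to be
a shortest $s$-to-$t$ path in $G/F$. The unexhausted components of $F$ on
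this path lie in one component $C$ of $N$. The exhausted ones have total
length at most $\epsilon\,d_F(s,t)$.
\end{proof}

\subsection{The algorithm}

Compute an $O(1)$-approximate solution~\cite{KGR}, and apply
Lemma~\ref{lem:onecomp} to it with parameter~1, obtaining $N_0$. Let
$\rho_i$ be the minimum of $d_C(s_i,t_i)$ over components $C$ of $N_0$.
Then $\len(N_0)+\sum_iw_i\rho_i=O(\OPT)$.

Demand $i$ is \emph{tight} if $\rho_i\le d_i/2$, and \emph{loose}
otherwise. Thus
\begin{equation}\label{eq:loose}
\sum_{i\text{ loose}}w_id_i=O(\OPT).
\end{equation}
A tight demand \emph{belongs} to one component $C$ attaining the minimum.
It satisfies $\rho_i=d(s_i,C)+d(t_i,C)$ and $d_i\le\rho_i+\len(C)$, so
\begin{equation}\label{eq:seed}
d(s_i,C)\le d_i\le2\len(C).
\end{equation}

Let $K=\epsilon^{-3}$ and $A=\epsilon^{-4}$. The algorithm forms connected
subgraphs called \emph{seeds}, each with a root and a budget.

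\begin{framed}
\begin{enumerate}
\item Each component $C$ of $N_0$ to which some demand belongs is a seed.
Its root is any of its vertices. Its budget is $\len(C)+\sum w_i\rho_i$,
summed over its demands.
\item Sample each loose demand $i$ independently with probability
$\min\{1,Kw_i\}$. If $i$ is sampled, a shortest $s_i$-to-$t_i$ path
becomes a seed, with root $s_i$ and budget $d_i$, to which $i$ belongs.
\item Give each vertex potential $A$ times the total budget of the seeds
rooted there. Apply Lemma~\ref{lem:pc}, obtaining $Z_1$. For a component
$Y$ of $Z_1$, let $\size(Y)$ be the total budget of the seeds rooted in
$Y$.
\item Apply Lemma~\ref{lem:pc} to $G/Z_1$ with potentials $17\size(Y)$,
obtaining $Z_2$. The components of $Z_1\cup Z_2$ are the \emph{clusters}.
\item Assign the demands of each seed to the cluster containing its root.
\item For an unsampled loose demand $i$, call a component $Y$ of $Z_1$
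\emph{large for $i$} if $d(s_i,Y)\le4d_i$ and $\size(Y)\ge d_i/2$. Assign
$i$ to the cluster containing such a component, or to $\D_0$ if there is
none.
\end{enumerate}
\end{framed}

All components that are large for $i$ lie in the same cluster. Indeed, two
of them are joined by a path of length at most $8d_i$, and each has
potential greater than $8d_i$ in Step~4, so this path exhausts neither.

Let $\D_j$ be the set of demands assigned to the $j$th cluster. Let $T_j$
be a spanning tree of the union of that cluster and the seeds rooted in
it.

Let $b$ be the total budget. By~\eqref{eq:loose}, $\Ex[b]=O(K)\OPT$. The
trees have total length $O(A)b$. The demands of seeds contribute at most
$b$ more to $\sum_j\Lambda(T_j,\D_j)$, and a demand assigned to a cluster
in Step~6 contributes at most $9w_id_i$. This proves the first property.

\subsection{The cost of splitting the instance}

Apply Lemma~\ref{lem:onecomp} with parameter $\epsilon$ to an optimal
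solution $F^*$. We obtain $N^*$ and, for each demand $i$, a component
$C_i^*$. Demand $i$ is \emph{helped} if
$d_{F^*\cap C_i^*}(s_i,t_i)\le(1-\epsilon)d_i$. An unhelped demand has
$d_i\le(1+O(\epsilon))d_{F^*}(s_i,t_i)$. A helped demand has
\begin{equation}\label{eq:helped}
\len(C_i^*)\ge\epsilon d_i\quad\text{and}\quad d(s_i,C_i^*)\le d_i .
\end{equation}

Form a bipartite graph in which a seed $C$ is adjacent to $C_i^*$ for each
helped demand $i$ belonging to $C$. Inequality~\eqref{eq:seed} holds for
both kinds of seed. Together with~\eqref{eq:helped}, it shows that $C$ and
$C_i^*$ are joined in $G$ by a path of length at most
\[
2d_i\le\min\{4\len(C),\,2\len(C_i^*)/\epsilon\}.
\]
Take a rooted spanning tree of each component of the bipartite graph. Let
$L$ be the union of $N^*$, the seeds, and the paths corresponding to the
edges of these trees. Charging each path to the child end of its edge, we
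get
\[
\Ex[\len(L)]=O(K+\epsilon^{-2})\OPT=O(K)\OPT .
\]

A seed is \emph{bad} if its root is exhausted by $L$ with respect to
Step~3, and \emph{good} otherwise. The total budget $b_{\rm bad}$ of the
bad seeds is at most $\len(L)/A$, so $\Ex[b_{\rm bad}]=O(\epsilon)\OPT$.

Let $C^*$ be a component of $N^*$. The roots of good seeds that are
connected to $C^*$ in $L$ all lie in one component of $Z_1$. If there is
such a root, we call that component the \emph{owner} of $C^*$. A helped
demand $i$ is \emph{placed} if $C_i^*$ has an owner and $i$ is assigned to
the cluster containing it. Every helped demand of a good seed is placed. A
helped, loose, unsampled demand that is not placed is \emph{lost}.

\begin{lemma}\label{lem:lost}
$\Ex\bigl[\sum_{i\text{ lost}}w_id_i\bigr]=O(\epsilon)\OPT$.
\end{lemma}

\begin{proof}
Regard edges as continuous segments. By~\eqref{eq:helped}, for each helped
loose demand $i$ there is a set $I_i$ of points of $C_i^*$ that has
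measure $\epsilon d_i$ and lies within distance $2d_i$ of $s_i$. For a
point $x$ of $N^*$, list the helped loose demands with $x\in I_i$ in
nondecreasing order of $d_i$. The sets and lists are fixed before the
sampling. The \emph{leader} at $x$ of an unsampled demand is the last
sampled demand before it in this list, if there is one. A leader is good
or bad according to its seed.

Suppose $j$ is a good leader of $i$ at some point. Then $C_j^*=C_i^*$, the
owner $Y$ of this component contains $s_j$, and
$d(s_i,s_j)\le2d_i+2d_j\le4d_i$. If $i$ has a good leader on at least half
of $I_i$, then the sets $I_j$ of these leaders have total measure at least
$\epsilon d_i/2$, so $\size(Y)\ge d_i/2$. In that case $Y$ is large for
$i$, and $i$ is placed. Hence a lost demand lacks a good leader on at
least half of $I_i$.

In the list at $x$, let $U_0(x)$ be the total weight of the initial run of
unsampled demands. Let $U_j(x)$ be the total weight of the run of
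unsampled demands immediately after $j$. Using $U\le1+U^2$, we get
\begin{align*}
\frac\epsilon2\sum_{i\text{ lost}}w_id_i
&\le\int_{N^*}U_0+\sum_{j\text{ sampled, bad}}\int_{I_j}U_j\\
&\le\int_{N^*}U_0+\epsilon\,b_{\rm bad}
+\sum_{j\text{ sampled}}\int_{I_j}U_j^2 .
\end{align*}
A fixed set of loose demands of total weight $y$ is entirely unsampled
with probability at most $e^{-Ky}$. Therefore $\Ex[U_0(x)]\le1/K$ and
$\Ex[U_j(x)^2]\le2/K^2$. Also, $U_j(x)$ is independent of whether $j$ is
sampled. The expectation of the right-hand side is thus at most
\[
\frac{\len(N^*)}K+\epsilon\,\Ex[b_{\rm bad}]
+\frac{2\epsilon}K\sum_{j\text{ loose}}w_jd_j=O(\epsilon^2)\OPT.\qedhere
\]
\end{proof}

We now exhibit a solution for each $\D_j$, $j\ge1$. It buys $F^*\cap C^*$
for each component $C^*$ whose owner is in the $j$th cluster, and it buys
the bad seeds rooted in that cluster. Purchases of the first kind total at
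most $\len(F^*)$. The bad seeds and the rent of their demands cost at most
$b_{\rm bad}$.

Every other demand, including each demand of $\D_0$, is placed, unhelped,
or lost. A placed or unhelped demand pays at most
$(1+O(\epsilon))w_id_{F^*}(s_i,t_i)$, and a lost demand pays at most
$w_id_i$. Lemma~\ref{lem:lost} now gives the second property.

\section{Proof of Theorem~\ref{thm:spanner}}

\subsection{Bricks}

A path $P$ is \emph{$\eta$-short} in a graph $B$ if
$\dist_P(x,y)\le(1+\eta)\dist_B(x,y)$ for all vertices $x,y$ of $P$. The
next lemma collects properties of the mortar graph of~\cite{BKM}, built
for the terminal set $V(T)$. The construction is also summarized
in~\cite[Section~3]{BDT}.

\begin{lemma}[Borradaile et al.]\label{lem:bricks}
Given a plane graph $G$, a tree $T$, and $0<\eta\le1/2$, one can find in
polynomial time a connected subgraph $M$ containing $V(T)$, of length
$O(\len(T)/\eta)$, with the following properties. For each face of $M$
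that contains an edge of $G$, cut $G$ along the boundary walk of the face,
and call the part $B$ inside it a \emph{brick}. The boundary cycle
$\partial B$ consists of four paths $W_B,S_B,E_B,N_B$, in this order, and:
\begin{enumerate}
\item $W_B$, $E_B$, and $N_B$ are shortest paths in $B$, and every proper
subpath of $S_B$ is $\eta$-short in $B$.
\item $S_B$ has $O(\eta^{-3})$ \emph{special} vertices such that each
vertex $x$ of $S_B$ is within distance $\dist_B(x,N_B)$, along $S_B$, of a
special vertex.
\item $\sum_B(\len(W_B)+\len(E_B))=O(\eta)\len(T)$.
\end{enumerate}
\end{lemma}

Fix a brick $B$, and let $L=\len(\partial B)$. We count the four corners
as special too, and let $\kappa=O(\eta^{-3})$ bound the number of special
vertices. Let $P_1=N_B$. Let $P_2$ be $S_B$ without its last vertex, or
$S_B$ itself if it has only one vertex. Both paths are $\eta$-short, and
every boundary vertex is on $P_1$, $P_2$, $W_B$, or $E_B$. Put
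\[
t_1=\eta^2L/\kappa,\qquad t_0=3^{-\lceil1/\eta\rceil}t_1 .
\]
Choose \emph{portals} on $\partial B$, including all special vertices, so
that each vertex of $P_j$ is within distance $t_0$ along $P_j$ of a portal
on $P_j$. A greedy choice uses at most a constant number $p$ of portals.

\subsection{Routing through portals}

\begin{lemma}\label{lem:structure}
Consider a routing in $B$, of cost $c$, whose terminals are on
$\partial B$. The same demands have a routing in which each walk is a
concatenation of \emph{boundary pieces}, which lie in $\partial B$, and
\emph{portal pieces}, which join two portals. The cost of the boundary
pieces plus the cost of the portal pieces, computed separately, is at most
\[
(1+O(\eta))\,c+O\bigl(\len(W_B)+\len(E_B)+\eta^2L\bigr).
\]
\end{lemma}

\begin{proof}
We push everything near $P_j$ onto $P_j$, and repair the resulting tears
at portals.

\emph{Moving the ends.} A boundary vertex is \emph{awkward} if it is on
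$W_B$ or $E_B$, or if it is on $S_B$ and within distance $t_1$ of $N_B$.
By Lemma~\ref{lem:bricks}, some $Y\subseteq\partial B$ with
$\len(Y)\le\len(W_B)+\len(E_B)+2\kappa t_1$ joins each awkward vertex $v$
to a special vertex $z$. If a walk starts at $v$, prepend a trip in $Y$
from $v$ to $z$ and back, and split off the first half of the trip as a
boundary piece. Treat the other end likewise. The pieces split off cost at
most $\len(Y)$. The remaining walks form a routing of cost
$c'\le c+\len(Y)$, and each of their ends is special or not awkward.

\emph{Cutting.} Regard edges as continuous segments. Let $\lambda(v)$ be
the load of the remaining walks at a point $v$ interior to an edge, and
let $g_j(v)=\dist_B(v,V(P_j))$. For $t\in[t_0,t_1]$, the \emph{cut points}
are the finitely many points with $g_1(v)=t$ or $g_2(v)=t$. For all but
finitely many $t$, none is a vertex. Let $\mu(t)$ be the sum of
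$\min\{1,\lambda(v)\}$ over the cut points. Each $g_j$ is piecewise linear
with slopes $\pm1$, so $\int\mu(t)\,dt\le2c'$. Since
$\int_{t_0}^{t_1}dt/t>1/\eta$, we can fix $t$ such that no cut point is a
vertex and $t\mu(t)\le2\eta c'$.

Cut the walks into segments at the cut points. A segment has type~1 if
$g_1<t$ in its interior, type~2 if $g_1>t$ and $g_2<t$ there, and type~0
otherwise. The three types occupy disjoint regions, so their costs sum to
$c'$.

\emph{Pushing.} Identify $P_j$ with the interval $[0,\len(P_j)]$. Define
$\varphi_j:B\to P_j$ by the usual formula for Lipschitz extension,
\[
\varphi_j(v)=\min\Bigl\{\len(P_j),\
\min_{x\in V(P_j)}\bigl(x+(1+\eta)\dist_B(x,v)\bigr)\Bigr\}.
\]
This map is piecewise linear and $(1+\eta)$-Lipschitz. It fixes the
vertices of $P_j$ because $P_j$ is $\eta$-short. Replace each segment of
type $j\in\{1,2\}$ by its image under $\varphi_j$. By subadditivity, this
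multiplies the cost of these segments by at most $1+\eta$.

\emph{Repairing.} An end of a walk that is not special is not awkward.
Hence it is either on $P_1$ and in a segment of type~1, or on $P_2$ and in
a segment of type~2. In both cases it has not moved.

Every other end $v$ of a segment is a special vertex or a cut point. In
the first case let $\pi(v)=v$. In the second, let $\pi(v)$ be a portal
within distance $2t$ of $v$. We extend each segment that ended at $v$ so
that it ends at $\pi(v)$.
\begin{itemize}
\item To a segment of type~0, append a shortest path from $v$ to $\pi(v)$.
Once both ends are treated, the segment is a portal piece.
\item For a segment of type $j\in\{1,2\}$, we have $g_j(v)\le t$. Let $x$
be a vertex of $P_j$ nearest to $v$, and let $y$ be a portal within $t_0$
of $x$ along $P_j$. Extend the image along $P_j$ from $\varphi_j(v)$ to
$y$, a distance of at most $3t$. The extended image is a boundary piece.
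Follow it by a portal piece from $y$ to $\pi(v)$, of length at most $4t$.
\end{itemize}
The segments now fit together into walks. At each $v$ we use at most five
fixed paths, each of length $O(t)$. If $v$ is a cut point, each carries
load at most $2\lambda(v)$. The repairs therefore cost
$O(t)(\mu(t)+\kappa)=O(\eta c'+\eta^2L)$.

Finally, every piece joins two vertices. Replace it by a simple path that
it contains. This path consists of whole edges, and no load increases.
\end{proof}

\subsection{Constantly many demands}

Let $\zeta=1/\lceil p^2/\eta^2\rceil$. A \emph{portal instance} of $B$
assigns a weight in $\{0,\zeta,2\zeta,\dots,1\}$ to each pair of portals.
There are constantly many portal instances, and each has optimum at most
$L$.

\begin{lemma}\label{lem:few}
For each portal instance, one can efficiently find a routing in $B$ whose
cost exceeds the optimum by at most $\eta^2L$.
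\end{lemma}

\begin{proof}
Let $m\le p^2$ be the number of demands of positive weight. Take an
optimal solution, and route along shortest paths with the bought edges
free, breaking ties by a generic positive perturbation. Two of these paths
are disjoint or meet in a single subpath. Each has length at most
$L/\zeta$. So we may restrict $B$ to the vertices within that distance of
$\partial B$, which leaves a graph of diameter at most $3L/\zeta$.

Mark the ends of the paths and of their pairwise intersections. There are
at most $2m^2$ marks. The \emph{pattern} of the routing lists, for each
demand, the sequence of marks it visits. There are constantly many
possible patterns. For marks $a,b$, let $\lambda_{ab}$ be the total weight
of the demands that visit them consecutively. A placement of the marks at
vertices, with terminals fixed, has \emph{value}
$\sum_{\{a,b\}}\min\{1,\lambda_{ab}\}\dist(a,b)$. Any placement of any
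pattern yields a routing of cost at most its value. The true placement of
the true pattern has value at most the optimum.

It remains to minimize the value approximately for each pattern. For every
$\alpha>0$, a planar graph of diameter $\Delta$ can be efficiently
embedded in a graph of constant treewidth so that no distance decreases
and none increases by more than $\alpha\Delta$~\cite{FKS}. Choose $\alpha$
so that values change by at most $\eta^2L$. In the host graph we must
place constantly many marks at images of original vertices, and choose for
each pair of marks an edge set connecting them, so as to minimize a linear
objective. This is a monadic second-order optimization problem, so it can
be solved efficiently~\cite{ALS}.
\end{proof}

\subsection{Defining $H$}

Let $H$ be the union of $M$ and the routings of Lemma~\ref{lem:few} for
all portal instances of all bricks. Such a routing costs at most $2L$ and
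has positive loads at least $\zeta$, so its edges have length at most
$2L/\zeta$. Since $\sum_B\len(\partial B)\le2\len(M)$, the length of $H$
is at most a constant times $\len(T)$.

Let $\D$ have its terminals on $T$. Split an optimal routing into parts in
$M$ and, for each brick, boundary-to-boundary parts that use only its
interior edges. Their costs sum to $\OPT(G,\D)\le\len(T)$. Apply
Lemma~\ref{lem:structure} in each brick. The boundary pieces lie in $M$.

Regard the portal pieces as demands, merge those with the same ends,
truncate the weights at~1, and round them up to multiples of $\zeta$. The
added weight can be routed along $\partial B$, so rounding raises the
optimum by at most $p^2\zeta L\le\eta^2L$. Now replace the portal pieces
by the routing stored for this portal instance. The result is a routing of
$\D$ in $H$, of cost at most
\[
(1+O(\eta))\OPT(G,\D)+O(\eta)\len(T)+O(\eta^2)\len(M)
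\le\OPT(G,\D)+O(\eta)\len(T).
\]
Taking $\eta$ to be a small multiple of $\delta$ proves the theorem.

\section{Proof of Theorem~\ref{thm:rules}}

\subsection{Thinning}

An \emph{elimination forest} of a graph is a rooted forest on its vertices
in which, of any two adjacent vertices, one is an ancestor of the other.
Its height is the largest number of vertices on a root-to-leaf path, and
the \emph{treedepth} is the least possible height. Dvo\v{r}\'ak and
Sereni~\cite[Corollary~32]{DS} prove that, for each integer $a\ge2$, every
planar graph has a random vertex set that contains each vertex with
probability at most $1/a$ and whose deletion leaves treedepth
$O(a^3\log a)$.

Given vertex weights, we can thus efficiently delete at most a $2/a$
fraction of the weight and find an elimination forest of constant height
for the rest. First delete a $1/a$ fraction by Baker's
layering~\cite{Baker}, leaving treewidth $O(a)$. Then find a lightest set
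whose deletion achieves the treedepth bound, which is a monadic
second-order problem~\cite{ALS}. Graphs of bounded treedepth have no long
paths, so a depth-first-search forest of the rest has constant height.

Embed $H$ in the plane and apply this to its dual, ignoring loops and
weighting each face by its perimeter. Let $S$ be the set of edges incident
to deleted faces. With $a=\lceil4/\delta\rceil$ we have
$\len(S)\le\delta\len(H)$. The remaining faces form an elimination forest
of height at most a constant $k$.

For a remaining face $f$, let $E_f$ be the set of edges outside $S$ that
are incident to $f$ or to a descendant of $f$. Let $\omega_f=\len(E_f)$.
The two sides of an edge outside $S$ are comparable in the forest, so
incomparable faces have disjoint sets $E_f$. Hence the faces $f$ with
$e\in E_f$ form a path from a root, and
\begin{equation}\label{eq:omega}
\sum_f\omega_f\le k\len(H).
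\end{equation}

We add edge sets modulo~2. An \emph{$(x,y)$-join} is a set of edges whose
odd-degree vertices are exactly $x$ and $y$, or which has none if $x=y$.
It contains an $x$-to-$y$ path. Fix one join $J_0(x,y)$ for each pair. The
other joins are exactly the sets obtained from it by adding face
boundaries.

Let $\partial f$ be the modulo-2 boundary of $f$ with the edges of $S$
removed. It is empty for a deleted face and is contained in $E_f$
otherwise. For $A\subseteq E_f$ and $F\subseteq E(H)$, define
\[
\|A\|_{f,F}=\min_Z\len\bigl((A+Z)-F\bigr),
\]
where $Z$ ranges over sums of sets $\partial g$ for proper descendants $g$
of $f$. This function satisfies the triangle inequality, and
$\|A\|_{f,F}\le\|A\|_{f,\emptyset}$. The contribution of an edge depends
only on the choices for its two sides, so a minimizer can be found
efficiently by dynamic programming on the forest.

\subsection{Representatives and rules}

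Let $\gamma=\delta/k$ and $\eta=\gamma\delta/(16k)$.

\begin{lemma}\label{lem:reps}
For each remaining face $f$, one can efficiently find a family
$\mathcal R_f$ of at most $2^k(4/\eta)^2$ subsets of $E_f$ such that, for
every join $J$ of every pair, some $R\in\mathcal R_f$ satisfies
$\|(J\cap E_f)+R\|_{f,\emptyset}\le\eta\omega_f$.
\end{lemma}

\begin{proof}
We may assume $\omega_f>0$. Give length zero to the edges outside $E_f$.
Choose a maximal set of \emph{centers}, vertices at pairwise distance more
than $\eta\omega_f/2$. If there are at least two, the balls of radius
$\eta\omega_f/4$ around them are disjoint. Since $H$ is connected, each
ball contains at least that much length. So there are at most $4/\eta$
centers. Let $\mathcal R_f$ consist of the sets
\[
\Bigl(J_0(x',y')+\sum_{g\in U}\partial g\Bigr)\cap E_f,
\]
where $x',y'$ are centers and $U$ is a set of ancestors of $f$, possibly
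including $f$.

Let $J$ be an $(x,y)$-join. Let $P,P'$ be shortest paths from $x,y$ to
their nearest centers $x',y'$. Then $J+P+P'$ equals $J_0(x',y')$ plus a
sum of face boundaries. Only the boundaries of ancestors and descendants
of $f$ meet $E_f$. The ancestors in the sum determine $R$. The proper
descendants are absorbed by the minimization over $Z$. What remains is
$(P+P')\cap E_f$, which has length at most $\eta\omega_f$.
\end{proof}

A rule $\theta$ consists of a \emph{table}
$\theta_f:\mathcal R_f\to\{0,1\}$ for each remaining face $f$. It defines
$J_\theta(x,y)$ as follows.

\begin{framed}
\begin{tabbing}
\quad\=\kill
$J:=J_0(x,y)-S$\\
for each remaining face $f$, parents before children,\\
\>let $R$ be the first member of $\mathcal R_f$ minimizing
$\|(J\cap E_f)+R\|_{f,\emptyset}$\\
\>if $\theta_f(R)=1$ then $J:=J+\partial f$\\
return $J$
\end{tabbing}
\end{framed}

Throughout, $J$ is an $(x,y)$-join with the edges of $S$ removed, so
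$S\cup J$ contains an $x$-to-$y$ path. When $f$ is reached, $J\cap E_f$
depends only on $(x,y)$ and the tables of the proper ancestors of $f$.
Hence the set of pairs with $e\in J_\theta(x,y)$ depends only on the
tables of the at most $k$ faces with $e\in E_f$. This proves part~1.

\subsection{One rule is good for all pairs}

Given $F$, start with $F'=F\cup S$. While some face has
$0<\|\partial f\|_{f,F'}\le\gamma\omega_f$, add to $F'$ a set
$\partial f+Z$ attaining the minimum. This makes $\|\partial f\|_{f,F'}$
zero for good, so each face is treated at most once.
By~\eqref{eq:omega}, the final set has
$\len(F')\le\len(F)+2\delta\len(H)$. Write $\|\cdot\|_f$ for
$\|\cdot\|_{f,F'}$. For every $f$ we now have
\begin{equation}\label{eq:gap}
\|\partial f\|_f=0\quad\text{or}\quad\|\partial f\|_f>\gamma\omega_f .
\end{equation}
Let $m_f(A)=\min_{b\in\{0,1\}}\|A+b\,\partial f\|_f$. Define $\theta_f(R)$
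to be a bit attaining $m_f(R)$.

\begin{lemma}\label{lem:bit}
Suppose $J\cap E_f=A$ when $f$ is reached, and the table gives the bit
$b$. Then $\|A+b\,\partial f\|_f\le(1+8\eta/\gamma)\,m_f(A)$.
\end{lemma}

\begin{proof}
Let $c_0=\|A\|_f$ and $c_1=\|A+\partial f\|_f$. By Lemma~\ref{lem:reps},
replacing $A$ by its representative changes each of these by at most
$\eta\omega_f$. Hence $c_b\le m_f(A)+2\eta\omega_f$. If $c_b=m_f(A)$, we
are done. Otherwise $c_0\ne c_1$, so $\|\partial f\|_f\ne0$.
By~\eqref{eq:gap} and the triangle inequality,
\[
\gamma\omega_f<\|\partial f\|_f\le c_0+c_1\le2m_f(A)+2\eta\omega_f .
\]
Thus $m_f(A)\ge\gamma\omega_f/4$, which gives
$2\eta\omega_f\le(8\eta/\gamma)m_f(A)$.
\end{proof}

The children $g$ of $f$ have disjoint sets $E_g$. So for every
$A'\subseteq E_f$,
\[
\|A'\|_f=\len\Bigl(A'-F'-\bigcup_gE_g\Bigr)+\sum_gm_g(A'\cap E_g).
\]
Suppose the subtree of $f$ has height $j$, and $J\cap E_f=A$ when $f$ is
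reached. Lemma~\ref{lem:bit} and induction on $j$ give
\[
\len\bigl((J_\theta(x,y)\cap E_f)-F'\bigr)\le(1+8\eta/\gamma)^j\,m_f(A).
\]
The sets $E_f$ of the roots partition $E(H)-S$. Since $S\subseteq F'$, the
sum of $m_f(J_0(x,y)\cap E_f)$ over the roots is the minimum of
$\len(J-F')$ over all $(x,y)$-joins $J$. This minimum is
$\dist_{H/F'}(x,y)$. Finally,
$(1+8\eta/\gamma)^k\le e^{\delta/2}\le1+\delta$. This proves part~2.

\subsection{The dynamic program}

Given $\D$, let $\lambda_\theta(e)$ be the total weight of the demands
with $e\in J_\theta(s_i,t_i)$. Buying $S$ and the edges with
$\lambda_\theta(e)\ge1$ gives a solution of cost at most
\begin{equation}\label{eq:dp}
\len(S)+\sum_{e\notin S}\len(e)\min\{1,\lambda_\theta(e)\}.
\end{equation}
Each term depends only on the tables along one path from a root, and we
charge it to the lowest face of that path. Work upward through the forest.
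For each face $f$ and each choice of tables for its proper ancestors,
compute the least possible total charge to the subtree of $f$ by trying
all tables for $f$. This minimizes~\eqref{eq:dp} efficiently.

Apply part~2 to an optimal solution. For the resulting $F'$ and $\theta$,
the value of~\eqref{eq:dp} is at most
\[
\len(F')+\sum_iw_i\len(J_\theta(s_i,t_i)-F')
\le(1+\delta)\OPT(H,\D)+2\delta\len(H).
\]
Since $\OPT(H,\D)\le\len(H)$, part~3 follows.

\section{Proof of Theorem~\ref{thm:offtree}}

Write $h(v)=d(v,T)$ and $h_i=h(s_i)+h(t_i)$. Let
$\Lambda=\Lambda(T,\D)=\len(T)+\sum_iw_ih_i$, and recall that
$\OPT\le\Lambda$.

\subsection{Hubs}

The next lemma combines two known results. A closely related statement is
due to Bourneuf and Pilipczuk~\cite{BourP}.

\begin{lemma}\label{lem:hubs}
There is a constant $b$ such that, for every $r>0$, one can efficiently
assign to each vertex $v$ a set $\Hub_r(v)$ of at most $b$ vertices within
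distance $2r/\delta$ of $v$, with the following property. If
$d(u,v)\le r/\delta$, then some $z\in\Hub_r(u)\cap\Hub_r(v)$ has
$d(u,z)+d(z,v)\le d(u,v)+\delta r$.
\end{lemma}

\begin{proof}
Let $\Delta=\delta r/2$. The shortcut partition of Chang et
al.~\cite{CCLMST} divides $V(G)$ into connected parts of diameter at most
$\Delta$. In the planar graph obtained by contracting the parts, the parts
of any $u$ and $v$ are joined by a path of
$O(\lceil d(u,v)/\Delta\rceil)$ edges, all of whose parts meet one
shortest $u$-to-$v$ path. If $d(u,v)\le r/\delta$, this path has at most
$\ell=O(\delta^{-2})$ edges.

By~\cite{HOQRS}, the vertices of a planar graph can be ordered in
polynomial time so that each vertex $X$ weakly $\ell$-reaches $O(\ell^3)$
vertices. Here $X$ \emph{weakly $\ell$-reaches} $Y$ if $Y$ is the least
vertex of some $X$-to-$Y$ path with at most $\ell$ edges. Order the parts
in this way, and select one vertex in each. Let $\Hub_r(v)$ consist of the
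selected vertices of the parts that the part of $v$ weakly $\ell$-reaches,
omitting those farther than $2r/\delta$ from $v$. Given $u$ and $v$, the
selected vertex of the least part on their path serves as $z$.
\end{proof}

The \emph{scale} of a terminal $s\notin V(T)$ is the power of two $r$ with
$h(s)\le r<2h(s)$. A demand \emph{uses} the hub $(z,r)$ if it has a
terminal $s$ of scale $r$ with $z\in\Hub_r(s)$. Each demand uses at most
$2b$ hubs. The \emph{weight} of a hub is the total weight of the demands
that use it. Put
\[
\nu=2+2\log_2(1/\delta),\qquad\beta'=\frac{\delta}{b\nu},\qquad
\beta=\frac{\delta\beta'}{4b}.
\]
A hub is \emph{heavy} if its weight exceeds $\beta$, and \emph{light}
otherwise. These two terms always refer to the original weights $w$.

For each heavy hub $(z,r)$, add to $T$ a shortest path from $z$ to $T$,
which has length at most $3r/\delta$. Let $T_1$ be a spanning tree of the
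result. The sum of $r$ over the heavy hubs is at most
$\beta^{-1}\sum_i2bw_ih_i$. Hence $\len(T_1)$ is at most a constant times
$\Lambda$.

\subsection{Entries}

Apply Lemma~\ref{lem:bricks} to $T_1$ with $\eta=1/2$, and let $T_2$ be a
spanning tree of the resulting graph $M$. Then $\len(T_2)=O(\len(T_1))$.

\begin{lemma}\label{lem:entries}
For each terminal $s$, one can efficiently find a set
$X(s)\subseteq V(T_2)$ of $O(\delta^{-2})$ \emph{entries}. All are within
distance $2h(s)/\delta$ of $s$, and one is a vertex of $T$ nearest to $s$.
For each $u\in V(T_1)$, some $x\in X(s)$ has
$d(s,x)+d(x,u)\le(1+2\delta)d(s,u)$.
\end{lemma}

\begin{proof}
Include a nearest vertex of $T$. If $s\in V(M)$, include $s$, and we are
done. Otherwise $s$ is inside a brick $B$, whose boundary vertices are
covered by four $\frac12$-short paths.

For each such path $P$, let $\rho=\dist_B(s,P)$, and include a vertex of
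$P$ attaining this distance. The vertices of $P$ within distance
$\rho/\delta$ of $s$ in $B$ lie in a subpath of length $O(\rho/\delta)$.
Include $O(\delta^{-2})$ of them so that each is within $\delta\rho$ of an
included one. Now every $z\in V(P)$ has an included $x$ with
$d(s,x)+d(x,z)\le(1+2\delta)\dist_B(s,z)$. If $\dist_B(s,z)>\rho/\delta$,
the vertex attaining $\rho$ serves as $x$.

A shortest $s$-to-$u$ path first meets $M$ at a boundary vertex $z$ of $B$
with $\dist_B(s,z)=d(s,z)$. This proves the last assertion. We may discard
entries farther than $2h(s)/\delta$ from $s$. They can be needed only when
$d(s,u)>h(s)/\delta$, and then the nearest vertex of $T$ suffices.
\end{proof}

Each demand $i$ gets $O(\delta^{-4})$ \emph{options}. Option $j$ consists
of two vertices $x_{ij},y_{ij}$ of $T_2$ and a fee $a_{ij}$. There is one
option for each $(x,y)\in X(s_i)\times X(t_i)$, with fee
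$d(s_i,x)+d(t_i,y)$. There is also a \emph{direct} option, with fee $d_i$,
whose two vertices are the same arbitrary vertex of $T$. For
$F\subseteq E(G)$, define
\[
c_i(F)=\min_j\bigl(a_{ij}+d_F(x_{ij},y_{ij})\bigr).
\]
Entering at the nearest vertices of $T$ shows that
\begin{equation}\label{eq:fallback}
c_i(F)\le d_F(s_i,t_i)+2h_i .
\end{equation}
On average the loss is much smaller, whatever $F$ is.

\begin{lemma}\label{lem:options}
Let $w'$ be nonnegative weights on the demands under which every light hub
has weight at most $\beta'$. For every $F\subseteq E(G)$,
\[
\sum_iw'_ic_i(F)\le(1+2\delta)\sum_iw'_id_F(s_i,t_i)
+4\delta\len(F)+6\delta\sum_iw'_ih_i .
\]
\end{lemma}

\begin{proof}
Say that a terminal $s$ \emph{covers} a vertex $v$ if some $x\in X(s)$ has
\[
d(s,x)+d(x,v)\le(1+2\delta)d(s,v)+6\delta h(s).
\]
A terminal on $T$ covers every vertex. A terminal $s$ of scale $r$ covers
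$v$ in each of the following cases.
\begin{itemize}
\item $d(s,v)>r/\delta$. Take $x$ to be the nearest vertex of $T$.
\item $h(v)\le\delta r$. Apply Lemma~\ref{lem:entries} with $u$ a vertex
of $T$ nearest to $v$.
\item $d(s,v)\le r/\delta$, and the hub $(z,r)$ that Lemma~\ref{lem:hubs}
gives for $s,v$ is heavy. Apply Lemma~\ref{lem:entries} with $u=z$.
\end{itemize}
So if $s$ does not cover $v$, then $\delta r<h(v)\le2r/\delta$, and every
demand with terminal $s$ uses a light hub $(z,r)$ with $z\in\Hub_r(v)$.
For fixed $v$ there are at most $\nu$ such scales. Hence the demands
having a terminal that does not cover $v$ have total $w'$-weight at most
$b\nu\beta'=\delta$.

Call an edge \emph{exposed} for $i$ if $s_i$ or $t_i$ fails to cover one
of its endpoints. Let $u_i$ be the length of the edges of $F$ that are
exposed for $i$. We have shown that $\sum_iw'_iu_i\le2\delta\len(F)$. It
remains to prove
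\begin{equation}\label{eq:ci}
c_i(F)\le(1+2\delta)\bigl(d_F(s_i,t_i)+u_i\bigr)+6\delta h_i .
\end{equation}

Let $P$ be a simple $s_i$-to-$t_i$ path with $\len(P-F)=d_F(s_i,t_i)$. Let
$v$ be its first vertex covered by $s_i$, and $v'$ its last vertex covered
by $t_i$. If one of them does not exist, or $v$ comes after $v'$, then
every edge of $P$ is exposed. The direct option then gives~\eqref{eq:ci}.
Otherwise, the entries that witness the covering of $v$ and $v'$ give
\[
c_i(F)\le(1+2\delta)\bigl(d(s_i,v)+d(v',t_i)\bigr)+d_F(v,v')+6\delta h_i.
\]
Every edge of $P$ before $v$ or after $v'$ is exposed, so~\eqref{eq:ci}
follows again.
\end{proof}

\subsection{The algorithm}

Apply Theorem~\ref{thm:spanner} to $T_2$, with a constant parameter small
enough that the additive error is at most $\delta\Lambda$. Add Klein's
subset spanner~\cite{Klein06}, a connected subgraph of length
$O(\len(T_2))$ that preserves distances between vertices of $T_2$ to
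within a factor of~2. Call the union $H$. Then $\len(H)\le c_H\Lambda$ for
a constant $c_H\ge1$. Apply Theorem~\ref{thm:rules} to $H$ with parameter
$\delta/c_H$, obtaining $S$, $\Theta$, and $q$.

Nothing so far is random. Let $K\ge1/\beta$ be a constant to be fixed in
the proof of Lemma~\ref{lem:general}.

\begin{framed}
\begin{enumerate}
\item Sample each demand $i$ independently with probability
$p_i=\min\{1,Kw_i\}$. Let $\hat w_i=w_i/p_i$ if $i$ is sampled, and
$\hat w_i=0$ otherwise.
\item Extend $T$ by shortest paths to a tree $\hat T$ containing the
terminals of the sampled demands. Apply Corollary~\ref{cor:ontree} to
$\hat T$ and the weights $\hat w$, with parameter $\delta/K$, obtaining
$F_1$.
\item For each sampled $i$, choose an option $j$ attaining $c_i(F_1)$, and
create a demand with terminals $x_{ij},y_{ij}$ and weight $\hat w_i$. Let
$\D'$ be the set of these demands.
\item Apply part~3 of Theorem~\ref{thm:rules} to $(H,\D')$. Apply part~2
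to the resulting solution, obtaining an edge set $F_2$ and a rule
$\theta_2$. Return $F_2$.
\end{enumerate}
\end{framed}

A pair $\xi=(F,\theta)$, with $S\subseteq F\subseteq E(H)$ and
$\theta\in\Theta$, is \emph{valid} if
$\len(J_\theta(x,y)-F)\le2\dist_{H/F}(x,y)$ for all $x,y$. The set of
valid pairs is finite and does not depend on the sample. It always
contains $\xi_2=(F_2,\theta_2)$. For a valid pair, define
\begin{gather*}
\ell_{ij}(\xi)=\len(J_\theta(x_{ij},y_{ij})-F),\qquad
g_i(\xi)=\min_j\bigl(a_{ij}+\ell_{ij}(\xi)\bigr),\\
R(\xi)=\sum_iw_ig_i(\xi),\qquad\hat R(\xi)=\sum_i\hat w_ig_i(\xi).
\end{gather*}
Since $d_F(s_i,t_i)\le g_i(\xi)$, we have $\cost(F)\le\len(F)+R(\xi)$.

\subsection{The cost on the sample}

\begin{lemma}\label{lem:sample}
$\Ex[\len(F_2)+\hat R(\xi_2)]\le\OPT+O(\delta)\Lambda$.
\end{lemma}

\begin{proof}
Since $\Ex[\hat w_i]=w_i$, the expected optimum of the sampled instance is
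at most $\OPT$. Also $\Ex[\len(\hat T)]\le K\Lambda$. Therefore
\begin{equation}\label{eq:F1}
\Ex\Bigl[\len(F_1)+\sum_i\hat w_id_{F_1}(s_i,t_i)\Bigr]
\le\OPT+\delta\Lambda .
\end{equation}

Call a demand \emph{crowded} if it uses a light hub whose $\hat w$-weight
exceeds $\beta'$. If $i$ uses a light hub, then
$\hat w_i\le\max\{w_i,1/K\}\le\beta$. Conditioned on $i$ being sampled,
that hub thus has expected $\hat w$-weight at most $2\beta$. By Markov's
inequality and a union bound, the conditional probability that $i$ is
crowded is at most $4b\beta/\beta'=\delta$. Hence
$\Ex[\sum_{i\text{ crowded}}\hat w_ih_i]\le\delta\Lambda$.

Apply~\eqref{eq:fallback} to the crowded demands, and apply
Lemma~\ref{lem:options} to the weights $\hat w$ restricted to the others.
With~\eqref{eq:F1}, this shows that
$\Phi=\len(F_1)+\sum_i\hat w_ic_i(F_1)$ satisfies
$\Ex[\Phi]\le\OPT+O(\delta)\Lambda$.

Let $a$ be the $\hat w$-weighted sum of the fees chosen in Step~3. The
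solution $F_1$ shows that $a+\OPT(G,\D')\le\Phi$. The terminals of $\D'$
are on $T_2$, so $\OPT(H,\D')\le\OPT(G,\D')+\delta\Lambda$. By parts~3
and~2 of Theorem~\ref{thm:rules},
\[
\len(F_2)+\hat R(\xi_2)
\le a+(1+\delta)\bigl(\OPT(H,\D')+3\delta\Lambda\bigr)+2\delta\Lambda
\le(1+\delta)\Phi+O(\delta)\Lambda .\qedhere
\]
\end{proof}

\subsection{From the sample to all demands}

We use symmetrization and a variant of Maurer's vector-contraction
inequality~\cite{Maurer}, whose short proof we include. Below, $\sigma$,
with or without subscripts, denotes independent uniform random signs.

\begin{lemma}\label{lem:contraction}
Let $\Psi,g,\ell_1,\dots,\ell_m$ be real functions on a finite set, with
$|g(\xi)-g(\xi')|\le\max_j|\ell_j(\xi)-\ell_j(\xi')|$ for all $\xi,\xi'$.
Then
\[
\Ex\max_\xi\bigl(\Psi(\xi)+\sigma g(\xi)\bigr)
\le\Ex\max_\xi\Bigl(\Psi(\xi)+\sum_j\sigma_j\ell_j(\xi)\Bigr).
\]
\end{lemma}

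\begin{proof}
For any reals $v_j$, Jensen's inequality gives
$\max_j|v_j|\le\Ex|\sum_j\sigma_jv_j|$. So twice the left-hand side is
\begin{multline*}
\max_{\xi,\xi'}\bigl(\Psi(\xi)+\Psi(\xi')+g(\xi)-g(\xi')\bigr)\\
\le\Ex\max_{\xi,\xi'}\Bigl(\Psi(\xi)+\Psi(\xi')
+\Bigl|\sum_j\sigma_j\bigl(\ell_j(\xi)-\ell_j(\xi')\bigr)\Bigr|\Bigr).
\end{multline*}
The absolute value can be dropped, since $\xi$ and $\xi'$ can be
exchanged. The maximum then splits into two maxima, and the expectation of
each is the right-hand side of the lemma.
\end{proof}

\begin{lemma}\label{lem:general}
If $K$ is a sufficiently large constant, then
\[
\Ex\max_{\xi\text{ valid}}\bigl((1-\delta)R(\xi)-\hat R(\xi)\bigr)
\le2\delta\Lambda .
\]
\end{lemma}

\begin{proof}
We first show that no option is much worse than the best one. Fix a valid
$\xi=(F,\theta)$, a demand $i$, and an option $j$ other than the direct
one. Recall that entries of $s$ are within $2h(s)/\delta$ of $s$, and that
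$H$ preserves distances between entries to within a factor of~2.
\begin{itemize}
\item If the direct option attains $g_i(\xi)$, then
$\dist_H(x_{ij},y_{ij})\le2g_i(\xi)+4h_i/\delta$.
\item If another option attains it, then passing through the entries of
that option gives
$\dist_{H/F}(x_{ij},y_{ij})\le g_i(\xi)+8h_i/\delta$.
\end{itemize}
In both cases validity gives $\ell_{ij}(\xi)\le4g_i(\xi)+16h_i/\delta$.
For the direct option, $\ell_{ij}(\xi)=0$. Let
$V(\xi)=\sum_{i,j}w_i\ell_{ij}(\xi)$. Each demand has constantly many
options, so there is a constant $\tau>0$, independent of $K$, with
$\tau V(\xi)\le\delta(R(\xi)+\Lambda)$ for all valid $\xi$. It therefore
suffices to show that
\[
\Gamma:=\Ex\max_\xi\bigl(R(\xi)-\hat R(\xi)-\tau V(\xi)\bigr)
\le\delta\Lambda .
\]

Let $\hat w'$ be an independent copy of $\hat w$, and let
$D_i=\hat w'_i-\hat w_i$. The $D_i$ are independent and symmetric, and
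$\Ex[D_i^2]\le2w_i/K$. By Jensen's inequality and then symmetry,
\[
\Gamma\le\Ex\max_\xi\Bigl(\sum_iD_ig_i(\xi)-\tau V(\xi)\Bigr)
=\Ex\max_\xi\Bigl(\sum_i\sigma_iD_ig_i(\xi)-\tau V(\xi)\Bigr).
\]
Condition on the $D_i$. Apply Lemma~\ref{lem:contraction} to one demand at
a time, with $g=D_ig_i$ and $\ell_j=D_i\ell_{ij}$. This gives
\[
\Gamma\le\Ex\max_\xi\sum_{i,j}(\sigma_{ij}D_i-\tau w_i)\,\ell_{ij}(\xi).
\]

Now expand each $\ell_{ij}$ as a sum over edges. By part~1 of
Theorem~\ref{thm:rules}, the set
$\{(i,j):e\in J_\theta(x_{ij},y_{ij})\}$ ranges over a fixed family
$\mathcal A_e$ of at most $q$ sets. For $A\in\mathcal A_e$, put
\[
Z_A=\sum_{(i,j)\in A}\sigma_{ij}D_i,\qquad w(A)=\sum_{(i,j)\in A}w_i .
\]
Edges of $F$ contribute zero, so
\[
\Gamma\le\sum_{e\in E(H)}\len(e)\sum_{A\in\mathcal A_e}
\Ex\bigl[\max\{0,Z_A-\tau w(A)\}\bigr].
\]
The signs are independent, so $\Ex[Z_A^2]\le2w(A)/K$. For $y>0$ we have
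$\max\{0,z-y\}\le z^2/(4y)$. Hence each expectation on the right is at
most $1/(2\tau K)$, and it is zero when $A$ is empty. Thus
$\Gamma\le qc_H\Lambda/(2\tau K)$, and any $K\ge qc_H/(\tau\delta)$
suffices.
\end{proof}

Lemmas~\ref{lem:sample} and~\ref{lem:general} give
\[
(1-\delta)\,\Ex[\cost(F_2)]
\le\Ex[\len(F_2)+\hat R(\xi_2)]+2\delta\Lambda
\le\OPT+O(\delta)\Lambda .
\]
Since $\OPT\le\Lambda$ and $\delta\le1/2$, it follows that
$\Ex[\cost(F_2)]\le\OPT+O(\delta)\Lambda$. Every parameter depends only on
$\delta$, so the algorithm is efficient. This proves
Theorem~\ref{thm:offtree}, and with it Theorem~\ref{thm:main}.

\end{document}
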